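\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{ques}[theorem]{Question}

\title{Cycles versus graphs of a given size: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cambie, Freschi, Morawski, Petrova and Pokrovskiy showed that $R(C_k,H)\le 2m+\lfloor (k-1)/2\rfloor$ whenever $H$ has $m$ edges, none of its vertices is isolated, and $m$ is large in terms of $k$.
We give a short, self-contained proof, which treats all $k\ge5$ together and only needs $m\ge 10^5k^6$.
\end{abstract}

\section{Introduction}

The Ramsey number $R(G,H)$ of graphs $G$ and $H$ is the least $N$ for which a red $G$ or a blue $H$ appears however the edges of $K_N$ are coloured red and blue.
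When $G$ is fixed, it is natural to ask how large $R(G,H)$ can be in terms of the number of edges $e(H)$.
For the triangle, the answer was conjectured by Harary and established in the early 1990s.

\begin{theorem}[Goddard and Kleitman~\cite{GK94}; Sidorenko~\cite{Sid93}]\label{thm:triangle}
If $H$ has no isolated vertices, then $R(C_3,H)\le 2e(H)+1$.
\end{theorem}

Erd\H{o}s, Faudree, Rousseau and Schelp proposed an extension to longer cycles.

\begin{ques}[\cite{EFRS93}]\label{ques}
Fix $k\ge3$. Does $R(C_k,H)\le 2e(H)+\lfloor\frac{k-1}{2}\rfloor$ hold whenever $H$ has no isolated vertices and sufficiently many edges?
\end{ques}

Matchings show that this bound cannot be lowered.
The answer is yes: even $k$ was dealt with in~\cite{EFRS93}, the case $k=5$ by Jayawardene~\cite{Jay99}, and odd $k\ge7$ by Cambie, Freschi, Morawski, Petrova and Pokrovskiy~\cite{CFMPP26}.
Cambie and Freschi~\cite{CF26} later adapted the method of~\cite{CFMPP26} to obtain the bound $(k-1)e(H)+1$, which has no restriction on $e(H)$.

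The argument in~\cite{CFMPP26} first removes three families of graphs $H$ by appealing to other theorems.
Very dense graphs need a cycle-complete Ramsey bound~\cite{EFRS78}, sparse connected graphs need the exact result of~\cite{BEFRS82,FL25}, and matchings need the Tutte--Berge formula and Dirac's theorem.
The other graphs are handled by induction, with the help of a theorem of H\"aggkvist~\cite{Hag89}.
In this paper, we prove the following form of the main result of~\cite{CFMPP26} without using any of these.

\begin{theorem}\label{thm:main}
Let $k\ge5$ and $m\ge10^5k^6$. Every graph $H$ with at most $m$ edges and no isolated vertices satisfies $R(C_k,H)\le 2m+\lfloor\frac{k-1}{2}\rfloor$.
\end{theorem}

For comparison, the constants suggested in~\cite{CFMPP26} lead to a threshold of order $k^{108}$.

The simplification comes from running the induction on $|H|+e(H)$ instead of $2e(H)$.
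We show that about $|H|+e(H)+32k^2\sqrt{e(H)}$ vertices suffice for every graph $H$ (Theorem~\ref{thm:general}).
One inductive step covers all densities, and the base case is a single vertex.
This bound forces a minimal counterexample to Theorem~\ref{thm:main} to be almost a tree, and then two short arguments, one for paths and one for leaves, finish the proof.
Section~\ref{sec:prelim} contains three elementary lemmas and Section~\ref{sec:main} contains the rest.

Several ideas are borrowed.
Lemmas~\ref{lem:path} and~\ref{lem:second}, which we prove in full, come from~\cite{CFMPP26}, as does the idea of splitting the host graph along the first two red neighbourhoods of a vertex.
Using only about $|H|/2$ vertices of the first neighbourhood appears in~\cite{CF26}, and finding that neighbourhood by deleting a vertex of minimum degree appears already in~\cite{GK94}.
The alternative between long suspended paths and many leaves is due to Burr, Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{BEFRS82}, and the rerouting in Claim~\ref{claim:path} goes back to Bondy and Erd\H{o}s~\cite{BE73}.
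For triangles, the upper bound $|H|+e(H)$ was conjectured by Sidorenko (see~\cite{Rad}).

\smallskip

\textbf{Notation and terminology.}
The number of vertices of $H$ is $|H|$, its chromatic number is $\chi(H)$, and $P_k$ is the path with $k$ vertices.
A \emph{colouring} is always a red-blue colouring of the edges of a complete graph.
A \emph{leaf} is a vertex of degree $1$, and a path in $H$ is \emph{suspended} if its internal vertices have degree $2$ in $H$.
We use freely that $\chi(H)-1\le\sqrt{2e(H)}$, which holds because an optimal proper vertex colouring has an edge between any two classes.

\section{Preliminary results}\label{sec:prelim}

Our first lemma is essentially \cite[Lem.~6]{CFMPP26}.
In place of H\"aggkvist's theorem we use the standard depth-first search argument (see, e.g.,~\cite{BKS12}).

\begin{lemma}\label{lem:path}
If a vertex set $U$ in a colouring contains no red $P_p$, then it contains a blue copy of every graph $F$ with $|F|+(p-1)(\chi(F)-1)\le|U|$.
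\end{lemma}

\begin{proof}
We use induction on $\chi(F)$, the case $\chi(F)=1$ being trivial.
Let $I$ be a class of an optimal proper vertex colouring of $F$.
Run depth-first search on the red graph in $U$, and stop when exactly $|I|$ vertices are fully explored.
These vertices send only blue edges to the set $W$ of unvisited vertices.
The other vertices lie on the stack, which is a red path, so $|W|\ge|U|-|I|-(p-1)$.
Embed $F-I$ in $W$ by induction, and map $I$ to the fully explored vertices.
\end{proof}

The next lemma and its proof follow \cite[Lem.~8]{CFMPP26}.

\begin{lemma}\label{lem:second}
Let $k\ge5$ and consider a colouring with no red $C_k$.
Let $A$ be a set of red neighbours of a vertex $u$, and let $\Pi$ consist of the vertices outside $A\cup\{u\}$ with a red neighbour in $A$.
Then $A$ contains no red $P_k$ and $\Pi$ contains no red $P_{2k}$.
\end{lemma}

\begin{proof}
Already a red $P_{k-1}$ in $A$ would form a red $C_k$ with $u$.
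Suppose that $v_1\dots v_{2k}$ is a red path in $\Pi$, and give each $v_i$ a red neighbour $a_i\in A$.
We have $a_i=a_{i+k-4}$ for all $i\le k+4$, or else $ua_iv_i\dots v_{i+k-4}a_{i+k-4}u$ is a red $C_k$.
Also $a_1\ne a_{k-1}=a_3$, or else $a_1v_1\dots v_{k-1}a_1$ is a red $C_k$.
So $a_i\neq a_{i+1}$ for some $i\in\{1,2\}$, and now $a_iv_iv_{i+1}a_{i+1}v_{i+k-3}\dots v_{i+2k-8}a_i$ is a red $C_k$.
\end{proof}

Lastly, we record a simple way of building a cycle.

\begin{lemma}\label{lem:cycle}
Let $k\ge5$, and let $S$ be a set of at least $\lceil k/2\rceil$ vertices in a colouring.
If $S$ contains a red edge and any two vertices of $S$ have at least $k$ common red neighbours outside $S$, then there is a red $C_k$.
\end{lemma}

\begin{proof}
Arrange $\lceil k/2\rceil$ vertices of $S$ cyclically, with the ends of a red edge consecutive.
Join consecutive vertices through distinct common red neighbours outside $S$, except that for odd $k$ the red edge itself is used.
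\end{proof}

\section{Main proof}\label{sec:main}

We begin with a bound for arbitrary graphs, in which isolated vertices are allowed.

\begin{theorem}\label{thm:general}
Let $k\ge5$, let $H$ be a graph with $n$ vertices and $m$ edges, and let $N\ge n+m+32k^2\sqrt m$.
Then every colouring of $K_N$ with no red $C_k$ contains a blue $H$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial.
If $H$ is disconnected, the inductive hypothesis lets us embed one component and then embed the rest of $H$ in the unused vertices.
So let $H$ be connected with $n\ge2$, and suppose that there is no blue $H$.

Take a vertex $v$ of $H$ with degree at most $2m/n$, and a blue copy of $H-v$.
More than $m$ vertices lie outside this copy, and each sends a red edge to the image of some neighbour of $v$.
Hence some vertex $u$ has more than $n/2$ red neighbours.
Let $A$ be a set of $a:=\lceil n/2\rceil$ of them, define $\Pi$ as in Lemma~\ref{lem:second}, and let $W$ be the set of vertices outside $\{u\}\cup A\cup\Pi$.
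All edges between $A$ and $W$ are blue.
Put
\[
q:=k(\chi(H)-1)\le k\sqrt{2m}\qquad\text{and}\qquad t:=\max\{a-q,\ \lceil a/k\rceil\},
\]
so that $1\le t\le a<n$.
We will embed $t$ vertices of $H$ in $A$ and the others in $W$.

Every $t$-vertex subgraph $F$ of $H$ satisfies $t+(k-1)(\chi(F)-1)\le a$: use $\chi(F)\le\chi(H)$ if $t=a-q$, and $\chi(F)\le t$ if $t=\lceil a/k\rceil$.
By Lemmas~\ref{lem:path} and~\ref{lem:second}, the set $A$ contains a blue copy of every such $F$.
As $\Pi$ contains no blue $H$, the same lemmas give $|\Pi|<n+2q$.
Since $n\le 2a$ and $a\le t+q$, we get
\begin{equation}\label{eq:W}
|W|\ge N-a-n-2q\ge N-3t-5q.
\end{equation}

Choose a set $T$ of $t$ vertices of $H$ which meets as many edges as possible, say $f$.
Averaging over all $t$-subsets of $V(H)$ gives $f\ge tm/n\ge m/(2k)$, and hence $\sqrt{m-f}\le(1-\frac1{4k})\sqrt m$.
Moreover, the smaller side of the bipartition of a spanning tree of $H$ has at most $a$ vertices, so some set of $a$ vertices meets at least $n-1\ge2a-2$ edges.
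Averaging over its $t$-subsets gives $f\ge t(2a-2)/a\ge2t-2$.
Therefore
\[
(n-t)+(m-f)+32k^2\sqrt{m-f}\ \le\ N-3t+2-8k\sqrt m\ \le\ N-3t-5q.
\]
By~\eqref{eq:W} and the inductive hypothesis, $W$ contains a blue $H-T$.
Together with a blue $H[T]$ in $A$ it forms a blue $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N:=2m+\lfloor\frac{k-1}2\rfloor\ge2m+2$, and fix a colouring of $K_N$ with no red $C_k$.
Suppose that some graph with at most $m$ edges and no isolated vertices has no blue copy.
Let $H$ be such a graph with the fewest edges, and write $n:=|H|$ and $h:=e(H)$.

\begin{claim}\label{claim:connected}
$H$ is connected.
\end{claim}

\begin{proof}
Otherwise, let $F$ be a component with the fewest edges.
By minimality there is a blue copy of $H-V(F)$.
The set $S$ of vertices outside it has size $N-n+|F|$ and contains no blue $F$.
Note that a component with $j\ge2$ edges has at most $j+1\le3j/2$ vertices.

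Suppose first that $e(F)\ge2$.
Then $n\le e(F)+1+\frac32(m-e(F))$ and $e(F)\le m/2$, so $n+e(F)\le\frac74m+1\le N-32k^2\sqrt m$.
Thus Theorem~\ref{thm:general} finds a blue $F$ in $S$, a contradiction.

So $F$ is a single edge and $S$ is a red clique.
As $n\le2m$, we have $\lceil k/2\rceil+1\le|S|<k$, and in particular $n\ge2m-k$.
If $r$ components of $H$ are single edges, then $n\le2r+\frac32(m-r)$, whence $r\ge m-2k>k^2$.
Let $xy$ be one of the at least $k^2$ single-edge components of our blue copy.
One of $x,y$ has at most one blue neighbour in $S$, since otherwise we could replace $xy$ by two disjoint blue edges into $S$ and obtain a blue $H$.
By the pigeonhole principle, there is an $s\in S$ such that $k$ vertices outside $S$ send only red edges to $S\setminus\{s\}$.
Lemma~\ref{lem:cycle} applied to $S\setminus\{s\}$ gives a red $C_k$, a contradiction.
\end{proof}

It follows that $n\le h+1\le N/2$.

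\begin{claim}\label{claim:path}
$H$ has no suspended path with $3k$ edges.
\end{claim}

\begin{proof}
Otherwise, shorten such a path by one edge.
By minimality the resulting graph has a blue copy; let $y_1\dots y_{3k}$ be the shortened path in it.
The set $S$ of vertices outside the copy has size $N-n+1>N/2\ge n$, so it contains a red edge.

If $s\in S$ has blue edges to $y_i$ and $y_j$ with $i<j<3k$, then $y_{i+1}y_{j+1}$ is red, because otherwise the path
\[
y_1\dots y_i\,s\,y_jy_{j-1}\dots y_{i+1}\,y_{j+1}\dots y_{3k}
\]
would complete a blue $H$.
There is no red clique on $k$ vertices, so each $s\in S$ has fewer than $k$ blue neighbours among $y_1,\dots,y_{3k-1}$.
Hence any two vertices of $S$ have at least $k$ common red neighbours there, and Lemma~\ref{lem:cycle} gives a contradiction.
\end{proof}

\begin{claim}\label{claim:leaves}
The number $\ell$ of leaves of $H$ is less than $2k\sqrt m$.
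\end{claim}

\begin{proof}
Suppose not, and let $H_0$ be $H$ with its leaves deleted.
Call a vertex of $K_N$ \emph{heavy} if it has more than $N/2$ red neighbours, and \emph{light} otherwise.
A light vertex has at least $n-1$ blue neighbours, so a blue $H_0$ on light vertices would extend greedily to a blue $H$.
Thus there is no such copy of $H_0$.

By minimality, $H$ minus one leaf has a blue copy.
The image $u$ of the neighbour of this leaf sends red edges to all $N-n+1$ vertices outside the copy, so $u$ is heavy.
The light red neighbours of $u$ contain neither a red $P_k$ nor a blue $H_0$, so by Lemma~\ref{lem:path} there are at most $n-\ell+k\sqrt{2m}\le N/2-4k$ of them.
Hence $u$ has a set $X$ of $4k$ heavy red neighbours.

More than $4k(N/2-4k)\ge kN$ red edges join $X$ to its complement.
Repeatedly deleting vertices of degree at most $k$ from this bipartite graph leaves a non-empty subgraph $B$ of minimum degree greater than $k$.
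Pick $x\in X\cap V(B)$.
Being heavy, $u$ and $x$ have a common red neighbour $z$.
Greedily build a path in $B$ which starts at $x$, avoids $u$ and $z$, and has $k-2$ edges if $k$ is even and $k-3$ edges if $k$ is odd.
Its length is even, so it ends at some $x'\in X$.
Closing it with $x'ux$ or $x'uzx$, respectively, gives a red $C_k$, a contradiction.
\end{proof}

It remains to count the edges of $H$.
Theorem~\ref{thm:general} gives $n+h>2m+2-32k^2\sqrt m$.
As $n-1\le h\le m$, this implies
\begin{equation}\label{eq:tree}
h>m-16k^2\sqrt m\qquad\text{and}\qquad h-n<32k^2\sqrt m.
\end{equation}
In particular $h>3k$, so $H$ is not a cycle by Claim~\ref{claim:path}.
Cutting $H$ at its vertices of degree other than $2$ therefore splits its edges into suspended paths and cycles, each with at most $3k$ edges by Claim~\ref{claim:path}.
The number of these pieces is
\[
\frac12\Big(\ell+\sum_{v:\,d(v)\ge3}d(v)\Big)\le\frac12\Big(\ell+3\sum_{v:\,d(v)\ge3}(d(v)-2)\Big)=3(h-n)+2\ell,
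\]
where $d(v)$ is the degree of $v$ in $H$ and we used $\sum_{v\in V(H)}(d(v)-2)=2(h-n)$.
By~\eqref{eq:tree} and Claim~\ref{claim:leaves},
\[
m-16k^2\sqrt m<h\le3k\left(96k^2+4k\right)\sqrt m.
\]
So $\sqrt m<288k^3+28k^2<300k^3$, which contradicts $m\ge10^5k^6$.
\end{proof}

\end{document}
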